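\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{defn}{Definition}[section]
\newtheorem{theo}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{rem}[defn]{Remark}
\newtheorem{exam}[defn]{Example}
\newenvironment{proof}{\noindent{\bf Proof }}{\hfill$\Box$\medskip}

\def\R{{\mathbb R}}
\def\E{{\mathcal E}}
\def\W{{\mathcal W}}
\def\N{{\mathcal N}}
\def\B{{\mathbf B}}
\def\C{{C_0^{\infty}(\R^d)}}

\begin{document}

\noindent
{\Large\bf Markov uniqueness and invariant measures for non-symmetric second order partial differential operators on Euclidean space}

\bigskip
\noindent
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\small{\bf Abstract.}
Let $L$ be a locally uniformly elliptic second order operator on $\R^d$, let $\mu$ be a finite or infinite infinitesimally invariant measure for $L$, and let $L'$ be the formal adjoint of $L$ with respect to $\mu$. We prove that exactly one sub-Markovian $C_0$-semigroup of contractions on $L^1(\R^d,\mu)$ has a generator extending $L$, if and only if at least one of the equations $Lu=u$, $L'u=u$ has no non-zero solution of finite energy. No symmetry, sector condition or growth condition is assumed. The criterion also characterizes uniqueness for the Cauchy problem under the energy inequality, and it is stable under quasi-isometric changes of the coefficients. For finite $\mu$ we show that Markov uniqueness is equivalent to recurrence, that $\mu$ is always invariant for some conservative semigroup generated by an extension of $L$, and we determine exactly when this semigroup is unique. The main tool is a gluing of the diffusion to its time reversal at infinity.}

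\section{Introduction}
A diffusion is usually given by its coefficients, and one looks for its equilibrium by solving an elliptic equation. Consider the It\^o-SDE
\begin{equation}\label{sde}
dX_t=\sigma(X_t)\,dW_t+\mathbf G(X_t)\,dt
\end{equation}
on $\R^d$, $d\ge2$, and the operator
\[
L\varphi=\tfrac12\mathrm{trace}(A\nabla^2\varphi)+\langle\mathbf G,\nabla\varphi\rangle,\qquad \varphi\in\C,\quad A=\sigma\sigma^T .
\]
A non-zero, positive, locally finite measure $\mu$ is called infinitesimally invariant, if $L\varphi$ is $\mu$-integrable and $\int L\varphi\,d\mu=0$ for all $\varphi\in\C$. Two basic questions arise. Do $L$ and $\mu$ determine a unique Markovian evolution? Is $\mu$ an invariant measure for such an evolution?

By \cite[Theorem 1.5]{St}, some extension of $(L,\C)$ generates a sub-Markovian $C_0$-semigroup of contractions $(T_t)_{t>0}$ on $L^1(\R^d,\mu)$. It describes the solution of \eqref{sde} up to its explosion time (see \cite{LST}). We call every semigroup with these properties a {\it Markov extension} of $L$, and we call $L$ {\it Markov unique} if there is only one. By \cite[Corollary 2.2]{St}, $\mu$ is invariant for $(T_t)_{t>0}$ exactly when $L$ is $L^1$-unique, that is, when uniqueness holds among all $C_0$-semigroups on $L^1(\R^d,\mu)$. Lee and Trutnau \cite{LT} proved that recurrence implies this property, as well as uniqueness of the (infinitesimally) invariant measure. Their examples show how much changes without recurrence. A finite infinitesimally invariant measure need not be invariant for $(T_t)_{t>0}$ (\cite[Example 4.4]{LT}), and $L^1$-uniqueness may fail only because of semigroups which are not sub-Markovian (\cite[Example 4.6]{LT}). For probability measures $\mu$, this circle of problems is surveyed in \cite[Chapters 4, 5]{BKRS} and \cite{BRS}.

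For symmetric $L$ there is a classical answer to the first question. Let $\W$ be the space of all $u\in H^{1,2}_{loc}(\R^d)$ with $\int(\langle A\nabla u,\nabla u\rangle+u^2)\,d\mu<\infty$. Then $L$ has only one symmetric Markov extension, if and only if $\C$ is dense in $\W$ (see \cite{Ta}, \cite[Section 3.3]{FOT}, \cite[Chapter 3]{Eb}, \cite{RS}). When density fails, the Dirichlet form with domain $\W$ supplies a second extension. For non-symmetric $L$ this construction is not available, because the first order part need not be continuous on $\W$ and can carry mass through infinity. The results that we know of in this case are sufficient conditions. They are obtained from $L^r$-uniqueness (\cite{St}, \cite[Chapter 2]{Eb}, \cite{Lee}) or from uniqueness for the Fokker--Planck--Kolmogorov equation (\cite{ABR}).

Our main result, Theorem \ref{main}, is a necessary and sufficient condition. It holds under the purely local assumption {\bf (H)} of \cite{LT}, for finite and infinite $\mu$. Let $L'$ be the formal adjoint of $L$ with respect to $\mu$, and let $\nu$ and $\nu'$ be the dimensions of the spaces of solutions in $\W$ of $Lu=u$ and of $L'u=u$. Then
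\[
L\text{ is Markov unique}\quad\Longleftrightarrow\quad\min(\nu,\nu')=0 .
\]
We further obtain the following.
\begin{itemize}
\item Markov uniqueness is equivalent to uniqueness of weak solutions satisfying the energy inequality, for the resolvent equation as well as for the Cauchy problem (Theorem \ref{main}).
\item Write $\mu=\rho\,dx$ and let $\B$ be the non-reversible part of the drift. The numbers $\nu,\nu'$ do not change if $A$ and $\rho$ are changed within bounded factors and the current $\rho\B$ is kept (Theorem \ref{stab}). In contrast, conservativeness of Brownian motion on a manifold is not stable under quasi-isometries (\cite{Ly}).
\item If $\mu$ is finite, then Markov uniqueness is equivalent to recurrence. Moreover, $\mu$ is always invariant for some Markov extension, and this extension is unique if and only if $\min(\nu,\nu')\le1$ (Theorem \ref{finite}). The last condition holds if the infinitesimally invariant probability measure is unique (Corollary \ref{extreme}).
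\end{itemize}

The criterion has the form of the Hilbert space theorem that a skew-symmetric operator has a unique maximal dissipative extension exactly when one of its deficiency indices vanishes (\cite{Ph}; see \cite{Pa} for transport equations). The extensions given by that theory need not preserve positivity. The difficulty is therefore to construct a {\it Markovian} semigroup from two solutions which may be unbounded and change sign. We take two copies of a large ball, let $L$ act on the first and $L'$ on the second, and glue them along the boundary. The current which leaves one copy is then exactly the current which enters the other, so that $\mu$ is preserved. A cancellation, identity \eqref{key} below, identifies the limit as the radius tends to infinity: the two off-diagonal blocks of the resolvent are, up to a factor $\frac12$, the reproducing kernels of the two solution spaces. Hence mass can pass to the second copy and return, if and only if both spaces are non-zero.

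Several other ingredients have precedents. The energy inequality and its defect were used by Zhikov \cite{Zh} to study singular divergence free drifts (see also \cite{Su}). A density condition of the type $\nu'=0$ appears in \cite{GP} as a sufficient condition for uniqueness of energy solutions of SDEs. Lemma \ref{apriori}(iii) is a non-symmetric analogue of the maximality theorems in \cite{Ta} and \cite[Chapter 3]{Eb}. An equation is paired with its adjoint in the variational principles of \cite{FP}. The rank one formula \eqref{rankone} is the classical return from a single point at infinity (cf.\ \cite{Re}, \cite{CFY}).

In Section \ref{examples} we derive an exact integral test for a class of operators, and we show that Markov uniqueness of $L$ neither implies nor follows from that of its symmetric part. Finally, we determine when Kolmogorov's equations have a unique Markovian solution with a prescribed stationary density.

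\section{Framework}
Throughout, we assume the following condition.

\medskip\noindent
{\it {\bf (H):} $d\ge2$, $p\in(d,\infty)$, $\mathbf G\in L^p_{loc}(\R^d,\R^d)$, and $A=(a_{ij})_{1\le i,j\le d}$ is symmetric, locally uniformly strictly elliptic and has entries in $H^{1,p}_{loc}(\R^d)\cap C(\R^d)$.}

\medskip\noindent
We fix an infinitesimally invariant measure $\mu$. Such measures exist, and each has the form $\mu=\rho\,dx$ with a strictly positive $\rho\in H^{1,p}_{loc}(\R^d)\cap C(\R^d)$ (\cite[Section 2, Remark 3.2(i)]{LT}). With $(\nabla A)_i=\sum_j\partial_ja_{ij}$, put
\begin{equation}\label{defB}
\B:=\mathbf G-\frac12\nabla A-\frac{A\nabla\rho}{2\rho},\qquad L':=L-2\langle\B,\nabla\rangle .
\end{equation}
Then $\B\in L^p_{loc}(\R^d,\R^d)$, and infinitesimal invariance says that $\int\langle\B,\nabla\varphi\rangle d\mu=0$ for $\varphi\in\C$. The operator $L'$ also satisfies {\bf (H)} and has $\mu$ as infinitesimally invariant measure. Passing from $L$ to $L'$ replaces $\B$ by $-\B$, so all statements below also hold with $L$ and $L'$ interchanged.

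All functions are real. We write $L^r=L^r(\R^d,\mu)$ with norm $\|\cdot\|_r$, $(f,g)=\int fg\,d\mu$, $H^1=H^{1,2}$, and
\[
\E(u,v)=\frac12\int\langle A\nabla u,\nabla v\rangle d\mu,\qquad \E_\alpha(u,v)=\E(u,v)+\alpha(u,v),\qquad b(u,v)=\int\langle\B,\nabla u\rangle v\,d\mu .
\]
A superscript $n$ on these forms means integration over the ball $B_n$ of radius $n$ about $0$. Functions in $H^1_0(B_n)$ are extended by zero. Since $p>d$, the inequalities of H\"older and Sobolev show that $b^n$ is continuous on $H^1(B_n)\times H^1(B_n)$. By approximation with smooth functions,
\begin{equation}\label{skew}
b^n(u,v)=-b^n(v,u),\qquad u\in H^1(B_n),\ v\in H^1_0(B_n).
\end{equation}
For $w\in H^1_{loc}(\R^d)$ and $\varphi\in\C$ we therefore have
\begin{equation}\label{ibp}
-(w,L'\varphi)=\E(w,\varphi)-b(w,\varphi),\qquad -(w,L\varphi)=\E(w,\varphi)+b(w,\varphi).
\end{equation}

\begin{defn}
A function $w\in H^1_{loc}(\R^d)$ solves $(\alpha-L)w=f$, if $\E_\alpha(w,\varphi)-b(w,\varphi)=(f,\varphi)$ for all $\varphi\in\C$. Solutions in $B_n$ are defined likewise. We put
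\[
\W:=\{w\in H^1_{loc}(\R^d):\ \|w\|_\W^2:=\E_1(w,w)<\infty\},
\]
\[
\N:=\{u\in\W:(1-L)u=0\},\qquad \N':=\{v\in\W:(1-L')v=0\},
\]
and $\nu:=\dim\N$, $\nu':=\dim\N'$, with values in $\{0,1,\dots,\infty\}$.
\end{defn}
The space $\W$ is a Hilbert space, and $\N$, $\N'$ are closed subspaces.

\begin{defn}
A Markov extension of $L$ is a sub-Markovian $C_0$-semigroup of contractions $(S_t)_{t>0}$ on $L^1$ whose generator extends $(L,\C)$. If there is only one, $L$ is called Markov unique. The measure $\mu$ is called invariant for $(S_t)_{t>0}$, if $\int S_tf\,d\mu=\int f\,d\mu$ for all $f\in L^1$, $t>0$.
\end{defn}

\begin{rem}\label{L2}\rm
(i) Sub-Markovian means that $0\le f\le1$ implies $0\le S_tf\le1$. Contractivity on $L^1$ then means that $\mu$ is sub-invariant. It is automatic for symmetric semigroups. For finite $\mu$, dropping it does not change the notion of uniqueness (Theorem \ref{finite}(i)). For infinite $\mu$ we make no claim about non-contractive semigroups.

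(ii) Markov extensions can be identified with the $C_0$-semigroups on $L^2$ whose generator extends $(L,\C)$ and for which both $S_t$ and its adjoint $S_t'$ are sub-Markovian. One passes from $L^1$ to $L^2$ by interpolation. Conversely, such a semigroup on $L^2$ is contractive on $L^1$ by duality. It is strongly continuous there, because $\|S_tf-f\|_1\le2\|(f-S_tf)^+\|_1\to0$ for $0\le f\in L^1\cap L^2$. The same applies to $(S'_t)_{t>0}$. In both spaces, the condition on the generator reads $S_t\varphi-\varphi=\int_0^tS_sL\varphi\,ds$, where $L\varphi\in L^1\cap L^2$.
\end{rem}
We use the following known results.
\begin{itemize}
\item[(F1)] (\cite[Proposition 1.1, Theorem 1.5, Remark 1.7]{St}) $L$ and $L'$ have Markov extensions $(T_t)_{t>0}$ and $(T'_t)_{t>0}$ which are adjoint to each other. Denote their resolvents by $G_\alpha$, $G'_\alpha$. For $f\in L^2$ and $\alpha>0$, $G_\alpha f$ is the $L^2$-limit of the solutions $G^n_\alpha f\in H^1_0(B_n)$ of $(\alpha-L)w=f$ in $B_n$. Likewise $G'_\alpha f=\lim_n G'^{,n}_\alpha f$.
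\item[(F2)] (\cite[Corollary 2.10]{BKR}) If $h\in L^\infty$ and $(h,(\alpha-L)\varphi)=0$ for all $\varphi\in\C$, then $h\rho$, and hence $h$, belongs to $H^{1,p}_{loc}(\R^d)$.
\item[(F3)] (\cite[Corollary 2.2]{St}, \cite[Lemma 3.3, Corollary 3.8, Proposition 3.13]{LT}) If $\mu$ is finite, the following are equivalent: $(T_t)_{t>0}$ is recurrent; $G_11=1$; $G'_11=1$; $\mu$ is invariant for $(T_t)_{t>0}$; $L$ is $L^1$-unique.
\end{itemize}
By \eqref{skew}, the sequence $(G^n_\alpha f)_n$ is bounded in $\W$. Thus $G_\alpha f$ belongs to $\W$ and solves $(\alpha-L)w=f$.

\section{Existence and uniqueness of Markov extensions}
We first show that all Markov extensions satisfy an energy inequality.

\begin{lem}\label{apriori}
Let $(S_t)_{t>0}$ be a Markov extension of $L$ with resolvent $(R_\alpha)_{\alpha>0}$, and denote adjoints by primes.
\begin{itemize}
\item[(i)] $R'_\alpha g\ge G'_\alpha g$ for $0\le g\in L^1\cap L^\infty$ and $\alpha>0$.
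\item[(ii)] $(S'_t)_{t>0}$ is a Markov extension of $L'$.
\item[(iii)] For $f\in L^2$, the function $w=R_1f$ belongs to $\W$, solves $(1-L)w=f$ and satisfies $\E_1(w,w)\le(f,w)$.
\end{itemize}
\end{lem}
\begin{proof}
(i) For $\varphi\in\C$ we have $(R'_\alpha g,(\alpha-L)\varphi)=(g,\varphi)=(G'_\alpha g,(\alpha-L)\varphi)$. By (F2), applied to the difference, and \eqref{ibp}, the function $R'_\alpha g$ belongs to $H^1_{loc}(\R^d)$ and solves $(\alpha-L')w=g$. Since it is non-negative, $z:=(G'^{,n}_\alpha g-R'_\alpha g)^+\in H^1_0(B_n)$. Testing the difference of the two equations with $z$ gives $\E_\alpha(z,z)+b(z,z)=0$. Hence $z=0$ by \eqref{skew}, and we let $n\to\infty$.

(ii) Let $0\le\varphi\in\C$. By (i) and the $L^1$-contractivity of $\alpha R'_\alpha$, as $\alpha\to\infty$,
\[
\alpha^2\|R'_\alpha\varphi-G'_\alpha\varphi\|_1\le\alpha\int(\varphi-\alpha G'_\alpha\varphi)\,d\mu=-\int\alpha G'_\alpha L'\varphi\,d\mu\longrightarrow-\int L'\varphi\,d\mu=0 .
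\]
The $L^1$-generator of $(S'_t)_{t>0}$ maps $\alpha R'_\alpha\varphi$ to $\alpha(\alpha R'_\alpha\varphi-\varphi)$, which therefore converges to $L'\varphi$ in $L^1$. Since the generator is closed and $\alpha R'_\alpha\varphi\to\varphi$, it maps $\varphi$ to $L'\varphi$. Every test function is a difference of two non-negative ones, so (ii) follows.

(iii) Let first $f\in L^1\cap L^\infty$, so that $w\in L^1\cap L^\infty$. By (ii) and the beginning of the proof of (i), $w\in H^1_{loc}(\R^d)$ and $(1-L)w=f$. Let $\varphi\in\C$, $0\le\varphi\le1$. Testing the equation with $\varphi w$ and applying \eqref{ibp} to $w^2$, we get
\begin{equation}\label{carre}
\int\varphi\langle A\nabla w,\nabla w\rangle d\mu=(w^2,L'\varphi)-2(\varphi w,w-f).
\end{equation}
By Jensen's inequality, $D_t:=S_t(w^2)-2wS_tw+w^2\ge(S_tw-w)^2\ge0$. Hence
\[
(w^2,S'_t\varphi-\varphi)-2(\varphi w,S_tw-w)=\int\varphi D_t\,d\mu\le\int D_t\,d\mu\le2(w,w-S_tw).
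\]
Divide by $t$ and let $t\to0$. By (ii), the left side tends to the right side of \eqref{carre}, while the last term tends to $2(w,f-w)$. Letting $\varphi\uparrow1$ gives $\E_1(w,w)\le(f,w)$. In particular $\|R_1f\|_\W\le\|f\|_2$, so (iii) extends to all $f\in L^2$.
\end{proof}

The next lemma allows us to construct a Markov extension from a single operator.

\begin{lem}\label{single}
Let $R$ be a bounded operator on $L^2$ such that $R(1-L)\varphi=\varphi$ for all $\varphi\in\C$. Assume that for $Q=R$ and for $Q=R^*$,
\begin{equation}\label{dir}
\big(f-Qf,(Qf-s)^+\big)\ge0,\qquad f\in L^2,\ s\ge0 .
\end{equation}
Then $R$ is the $1$-resolvent of a Markov extension of $L$.
\end{lem}
\begin{proof}
Applying \eqref{dir} with $s=0$ to $f$ and $-f$ gives $\|Qf\|_2^2\le(f,Qf)$. If $Rf=0$, then $\|R^*f\|_2^2\le(Rf,f)=0$. So $f$ is orthogonal to the range of $R$, which contains $\C$, and $f=0$. Thus $\mathcal L:=I-R^{-1}$ is densely defined, dissipative and extends $L$, and $I-\mathcal L$ is surjective. By the Lumer--Phillips theorem it generates a $C_0$-semigroup of contractions on $L^2$. Inequality \eqref{dir} with $s=1$ says that $(\mathcal Lu,(u-1)^+)\le0$ on $D(\mathcal L)$, and the same for $\mathcal L^*$. By \cite[Proposition I.4.3]{MR}, this is equivalent to the sub-Markov property of the semigroup and of its adjoint. Now use Remark \ref{L2}(ii).
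\end{proof}

We come to the gluing construction.

\begin{prop}\label{double}
For each $(f_1,f_2)\in L^2\times L^2$ there is exactly one pair $(w_1,w_2)\in\W\times\W$ such that
\begin{align}
(1-L)w_1&=f_1, & 2\E_1(w_1,u)&=(f_1+f_2,u)\quad\text{for all }u\in\N,\label{w1}\\
(1-L')w_2&=f_2, & 2\E_1(w_2,v)&=(f_1+f_2,v)\quad\text{for all }v\in\N'.\label{w2}
\end{align}
The map $U:(f_1,f_2)\mapsto(w_1,w_2)$ is a linear contraction on $L^2\times L^2$ with the following properties.
\begin{itemize}
\item[(i)] $\sum_{i=1}^2\big(f_i-w_i,(w_i-s)^+\big)\ge0$ for all $s\ge0$, and $U$ preserves positivity.
\item[(ii)] $U^*$ is the operator obtained by interchanging $L$ and $L'$ in this construction.
\item[(iii)] $U((1-L)\varphi,0)=(\varphi,0)$ for all $\varphi\in\C$.
\end{itemize}
\end{prop}
\begin{proof}
The difference of two solutions of \eqref{w1} lies in $\N$ and is orthogonal to $\N$, so it vanishes. The same holds for \eqref{w2}.

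{\bf Step 1)} On the Hilbert space
\[
V_n:=\{z=(z_1,z_2)\in H^1(B_n)\times H^1(B_n):\ z_1-z_2\in H^1_0(B_n)\}
\]
consider the continuous forms
\[
c_n(y,z):=b^n(y_2,z_2)-b^n(y_1,z_1),\qquad a_n(y,z):=\E^n_1(y_1,z_1)+\E^n_1(y_2,z_2)+c_n(y,z).
\]
For $z\in V_n$ and $\zeta=z_1-z_2$, \eqref{skew} gives
\[
-c_n(z,z)=b^n(\zeta,\zeta)+b^n(\zeta,z_2)+b^n(z_2,\zeta)=0 .
\]
So $c_n$ is antisymmetric and $a_n$ is coercive. By the Lax--Milgram theorem there is a unique $w^n\in V_n$ with
\begin{equation}\label{approx}
a_n(w^n,z)=\int_{B_n}(f_1z_1+f_2z_2)\,d\mu,\qquad z\in V_n,
\end{equation}
and $\sum_i\E^n_1(w^n_i,w^n_i)\le\sum_i\|f_i\|_2^2$. Testing with $(\varphi,0)$ and $(0,\varphi)$, $\varphi\in C_0^\infty(B_n)$, shows that $(1-L)w^n_1=f_1$ and $(1-L')w^n_2=f_2$ in $B_n$.

{\bf Step 2)} Let $u\in\N$ and $\zeta:=w^n_1-w^n_2\in H^1_0(B_n)$. By \eqref{skew} and the equation for $u$,
\[
c_n(w^n,(u,u))=-b^n(\zeta,u)=b^n(u,\zeta)=\E^n_1(u,\zeta).
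\]
Since $(u,u)\in V_n$, it follows from \eqref{approx} that
\begin{equation}\label{key}
\int_{B_n}(f_1+f_2)u\,d\mu=\E^n_1(w^n_1+w^n_2,u)+\E^n_1(w^n_1-w^n_2,u)=2\E^n_1(w^n_1,u).
\end{equation}
For $v\in\N'$ we have $b^n(v,\zeta)=-\E^n_1(v,\zeta)$ instead, and so $\int_{B_n}(f_1+f_2)v\,d\mu=2\E^n_1(w^n_2,v)$.

{\bf Step 3)} By the bound in Step 1 and Rellich's theorem, every subsequence has a further subsequence along which, for some $w_1,w_2\in\W$,
\[
w^n_i\to w_i\ \text{ a.e.},\qquad 1_{B_n}w^n_i\to w_i,\quad 1_{B_n}A^{1/2}\nabla w^n_i\to A^{1/2}\nabla w_i\ \text{ weakly in }L^2 .
\]
By Steps 1 and 2, the limit satisfies \eqref{w1} and \eqref{w2}. This proves existence. By uniqueness, the contractions $U^n:(f_1,f_2)\mapsto1_{B_n}w^n$ converge to $U$ in the weak operator topology. Since $c_n$ is antisymmetric, transposing $a_n$ amounts to replacing $\B$ by $-\B$, which gives (ii). If $\varphi\in C_0^\infty(B_n)$, then $(\varphi,0)$ solves \eqref{approx} with data $((1-L)\varphi,0)$, which gives (iii).

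{\bf Step 4)} Let $s\ge0$ and $z^n_i:=(w^n_i-s)^+$. The two functions have the same trace, so $z^n\in V_n$. Since $z^n_i\nabla w^n_i=z^n_i\nabla z^n_i$, we have $c_n(w^n,z^n)=c_n(z^n,z^n)=0$. Thus \eqref{approx} yields
\[
\sum_i\int_{B_n}f_iz^n_i\,d\mu=\sum_i\Big(\E^n(z^n_i,z^n_i)+\int_{B_n}w^n_iz^n_i\,d\mu\Big)\ge\sum_i\int_{B_n}w^n_iz^n_i\,d\mu .
\]
Along a subsequence as in Step 3, $1_{B_n}z^n_i$ is bounded in $L^2$ and converges a.e., hence weakly, to $(w_i-s)^+$. As $w^n_iz^n_i\ge0$, Fatou's lemma gives the inequality in (i). For $f_1,f_2\le0$ and $s=0$ it reads $\sum_i\|w_i^+\|_2^2\le\sum_i(f_i,w_i^+)\le0$. So $U$ preserves positivity.
\end{proof}

From now on we write $w_i=U_{i1}f_1+U_{i2}f_2$.

\begin{cor}\label{blocks}
$U_{12}$ is symmetric on $L^2$, and its range is a dense subspace of $\N$. If $\nu\ge1$, then $U_{12}h\ne0$ for every strictly positive $h\in L^2$. The same statements hold for $U_{21}$, $\N'$ and $\nu'$.
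\end{cor}
\begin{proof}
By \eqref{w1}, $U_{12}g\in\N$ and $2\E_1(U_{12}g,u)=(g,u)$ for $g\in L^2$, $u\in\N$. Taking $u$ in the range of $U_{12}$ gives symmetry. If $u\in\N$ is $\E_1$-orthogonal to the range, then $(g,u)=0$ for all $g$, so $u=0$. Finally, if $U_{12}h=0$ for some $h>0$, then by positivity $U_{12}$ vanishes on the dense set of functions dominated by multiples of $h$, and so $\nu=0$. For $U_{21}$ use \eqref{w2}.
\end{proof}

The next lemma produces a family of extensions. Informally, the operator $\Pi$ redistributes the mass which is killed in the second copy.

\begin{lem}\label{family}
Let $\Pi$ be a contraction on $L^2$ such that $\Pi$ and $\Pi^*$ are sub-Markovian and $I-\Pi U_{22}$ is invertible. Then
\[
R^\Pi:=U_{11}+U_{12}(I-\Pi U_{22})^{-1}\Pi U_{21}
\]
is the $1$-resolvent of a Markov extension of $L$.
\end{lem}
\begin{proof}
We apply Lemma \ref{single}. By Proposition \ref{double}(iii), $R^\Pi(1-L)\varphi=\varphi$. For $f\in L^2$, let $g:=(I-\Pi U_{22})^{-1}\Pi U_{21}f$ and $(w_1,w_2):=U(f,g)$. Then $w_1=R^\Pi f$ and $g=\Pi w_2$. For $s\ge0$ and $z:=(w_2-s)^+$ we have
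\[
(g,z)=(\Pi z,z)+(\Pi(w_2\wedge s),z)\le\int(z^2+sz)\,d\mu=(w_2,z).
\]
Proposition \ref{double}(i) now gives $(f-w_1,(w_1-s)^+)\ge(w_2-g,z)\ge0$. This is \eqref{dir} for $R^\Pi$. The operator $I-U_{22}\Pi$ is also invertible, and $(I-\Pi U_{22})^{-1}\Pi=\Pi(I-U_{22}\Pi)^{-1}$. Hence $(R^\Pi)^*$ is given by the same formula with $U^*$, $\Pi^*$ in place of $U$, $\Pi$. By Proposition \ref{double}(ii), it satisfies \eqref{dir} too.
\end{proof}

\begin{theo}\label{main}
The following statements are equivalent.
\begin{itemize}
\item[(a)] $L$ is Markov unique.
\item[(b)] $\min(\nu,\nu')=0$.
\item[(c)] For each $f\in L^2$, exactly one solution $w\in\W$ of $(1-L)w=f$ satisfies $\E_1(w,w)\le(f,w)$.
\item[(d)] For each $f\in L^2$, there is exactly one weakly continuous $u:[0,\infty)\to L^2$ which belongs to $L^2_{loc}([0,\infty);\W)$ and satisfies, for all $t\ge0$ and $\varphi\in\C$,
\[
(u_t,\varphi)=(f,\varphi)+\int_0^t(u_s,L'\varphi)\,ds,\qquad\|u_t\|_2^2+2\int_0^t\E(u_s,u_s)\,ds\le\|f\|_2^2 .
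\]
\end{itemize}
If they fail, then $L$ has a continuum of Markov extensions.
\end{theo}
\begin{proof}
Let $(S_t)_{t>0}$ be any Markov extension, with $L^2$-generator $\mathcal L$. By Lemma \ref{apriori}(iii), $R_1f$ is a solution as in (c), and $\E(w,w)\le-(\mathcal Lw,w)$ on $D(\mathcal L)$. Hence $u_t=S_tf$ satisfies the inequality in (d), first for $f\in D(\mathcal L)$ and then, by density, for $f\in L^2$. It satisfies the equation in (d) by Lemma \ref{apriori}(ii). So the solutions in (c) and (d) always exist, and each of (c), (d) implies (a).

\smallskip
(a)$\Rightarrow$(b). Assume $\nu,\nu'\ge1$. Choose $h$ with $0<h\le1$ and $\|h\|_1\le1$. For $\theta\in[0,1)$, the operator $\Pi_\theta f:=\theta(f,h)h$ is symmetric and sub-Markovian, and has norm less than $1$. So Lemma \ref{family} applies. With $\kappa:=(U_{22}h,h)\in[0,1]$ we have
\[
R^{\Pi_\theta}f=U_{11}f+\frac{\theta}{1-\theta\kappa}\,(f,U_{21}h)\,U_{12}h .
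\]
By Corollary \ref{blocks}, $U_{12}h\neq0$ and $U_{21}h\ne0$. Thus these operators are pairwise distinct. This also proves the last assertion.

\smallskip
(b)$\Rightarrow$(c). If $\nu=0$, there is only one solution in $\W$. Assume $\nu'=0$, and embed $L^2$ in $\W^*$ by means of $(\cdot,\cdot)$. By \eqref{ibp}, the annihilator of $(1-L)\C$ in $\W$ is $\N'=\{0\}$. Hence there are $\varphi_k\in\C$ with $(1-L)\varphi_k\to f$ in $\W^*$. For test functions, $\E_1(\varphi,\varphi)=((1-L)\varphi,\varphi)$, so $\|\varphi\|_\W\le\|(1-L)\varphi\|_{\W^*}$. Therefore $\varphi_k$ converges in $\W$ to some $w_0$, and $\E_1(w_0,w_0)=(f,w_0)$. If $w$ is as in (c), then by \eqref{ibp}
\[
2\E_1(w,\varphi_k)=(f,\varphi_k)+(w,(1-L)\varphi_k).
\]
In the limit, $2\E_1(w,w_0)=(f,w_0+w)$. Consequently
\[
\E_1(w-w_0,w-w_0)=\E_1(w,w)-(f,w)\le0,
\]
and $w=w_0$. In particular $w_0=G_1f$.

\smallskip
(b)$\Rightarrow$(d). Let $L_2$ be the $L^2$-generator of $(T_t)_{t>0}$, and let $u$ be as in (d). We show that $u_t=T_tf$.

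Assume $\nu=0$. If $y\in\W$ solves $(\alpha-L)y=0$ with $\alpha>0$, then $y-(1-\alpha)G_1y\in\N=\{0\}$. So $y\in D(L_2)$ and $(\alpha-L_2)y=0$, whence $y=0$. We apply this to $y=\int_0^\infty e^{-\alpha t}(u_t-T_tf)\,dt$ and use the injectivity of the Laplace transform.

Assume $\nu'=0$. By the proof of (c), each $w\in D(L_2)$ is the limit in $\W$ of test functions $\varphi_k$ with $L\varphi_k\to L_2w$ in $\W^*$. Since $(u_s,L'\varphi_k)=-2\E(u_s,\varphi_k)-(u_s,L\varphi_k)$, we obtain
\[
(u_t,w)=(f,w)-\int_0^t\big(2\E(u_s,w)+(u_s,L_2w)\big)ds,\qquad w\in D(L_2).
\]
For $g\in D(L_2^2)$, the curve $v_t:=T_tg$ is of class $C^1$ in the graph norm of $L_2$, which dominates the norm of $\W$. The product rule gives $(u_t,v_t)+2\int_0^t\E(u_s,v_s)ds=(f,g)$. Together with the energy inequalities for $u$ and $v$, this yields $\|u_t-v_t\|_2\le\|f-g\|_2$. Now let $g\to f$.
\end{proof}

\begin{rem}\label{symm}\rm
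(i) If $\B=0$, then $\N=\N'$ is the orthogonal complement of $\C$ in $\W$, and (b) is the classical criterion.

(ii) By \eqref{w1}, the solutions in (c) form a ball in the affine space $G_1f+\N$ with center $U_{11}f$. Lemma \ref{family} with $\Pi=0$ says that choosing this center always defines a Markov extension.
\end{rem}

\begin{theo}\label{stab}
Let $\widetilde L$ be another operator satisfying {\bf (H)}, with infinitesimally invariant measure $\widetilde\rho\,dx$, and mark the associated objects by a tilde. Assume that there are constants $c,\tau>0$ such that $c^{-1}\rho\le\widetilde\rho\le c\rho$, $c^{-1}A\le\widetilde A\le cA$ and
\begin{equation}\label{pert}
\Big|\int\langle\widetilde\rho\,\widetilde\B-\tau\rho\B,\nabla w\rangle\varphi\,dx\Big|\le c\|w\|_\W\|\varphi\|_\W,\qquad w\in\W,\ \varphi\in\C .
\end{equation}
Then $\widetilde\nu=\nu$ and $\widetilde\nu'=\nu'$. In particular, $\widetilde L$ is Markov unique if and only if $L$ is.
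\end{theo}
\begin{proof}
We have $\widetilde\W=\W$ with equivalent norms. For $t\in[0,1]$ let
\[
q_t:=(1-t)\tau(\E_1-b)+t(\widetilde\E_1-\widetilde b),\qquad\N_t:=\{u\in\W:q_t(u,\varphi)=0\text{ for all }\varphi\in\C\}.
\]
Then $\N_0=\N$ and $\N_1=\widetilde\N$. By \eqref{skew} and \eqref{pert}, there are $\delta,M>0$, independent of $n,s,t$, such that
\[
q_t(z,z)\ge\delta\|z\|_\W^2,\qquad|(q_t-q_s)(w,z)|\le M|t-s|\,\|w\|_\W\|z\|_\W,\qquad w\in\W,\ z\in H^1_0(B_n).
\]
Let $u\in\N_s$. By the Lax--Milgram theorem there is $y_n\in H^1_0(B_n)$ with $q_t(y_n,\cdot)=q_t(u,\cdot)$ on $H^1_0(B_n)$, and $\|y_n\|_\W\le\delta^{-1}M|t-s|\,\|u\|_\W$. A weak cluster point $y$ in $\W$ obeys the same bound, and $u-y\in\N_t$. If $M|t-s|<\delta$ and $u\ne0$, then the distance from $u$ to $\N_t$ is therefore less than $\|u\|_\W$. So the orthogonal projection onto $\N_t$ is injective on $\N_s$, and $\dim\N_s\le\dim\N_t$. By symmetry $\dim\N_t$ is locally constant, hence constant. The same argument applies to $L'$ and $\widetilde L'$.
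\end{proof}

The following test bounds $\nu$ and $\nu'$ from below without solving any equation. The quantity $b(w,w)$ in it is the flux of $\frac12w^2\rho\B$ through infinity.

\begin{prop}\label{flux}
Let $Y\subset\W$ be a finite dimensional space such that $\langle\B,\nabla w\rangle\in L^2$ for all $w\in Y$. If $b(w,w)>0$ on $Y\setminus\{0\}$, then $\nu\ge\dim Y$. If $b(w,w)<0$ on $Y\setminus\{0\}$, then $\nu'\ge\dim Y$.
\end{prop}
\begin{proof}
It suffices to treat the first case. For $w\in Y$, the functional $F_w:=\E_1(w,\cdot)-b(w,\cdot)$ is continuous on $\W$. Let $y_n\in H^1_0(B_n)$ satisfy $\E_1(y_n,\cdot)-b(y_n,\cdot)=F_w$ on $H^1_0(B_n)$. Then $\E_1(y_n,y_n)=F_w(y_n)$. Along one subsequence, chosen for a basis of $Y$, $y_n$ converges weakly in $\W$ to a limit $y$ which depends linearly on $w$. We have $w-y\in\N$ and $\E_1(y,y)\le F_w(y)$. If $y=w$, the last inequality says $b(w,w)\le0$, so $w=0$. Thus $w\mapsto w-y$ is injective.
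\end{proof}

We now turn to invariance. If $\mu$ is finite and $(S_t)_{t>0}$ is a Markov extension, then $S_t1\le1$ and $S'_t1\le1$ have the same integral. So $\mu$ is invariant for $(S_t)_{t>0}$ if and only if it is invariant for $(S'_t)_{t>0}$, and if and only if $(S_t)_{t>0}$ is conservative, that is, $R_11=1$. We put
\[
\omega:=1-G_11,\qquad\omega':=1-G'_11 .
\]
These functions are non-negative and have the same integral. Since $1\in\W$, we have $\omega\in\N$ and $\omega'\in\N'$.

\begin{theo}\label{finite}
Assume that $\mu$ is a probability measure.
\begin{itemize}
\item[(i)] The following are equivalent: $(T_t)_{t>0}$ is recurrent; $(T_t)_{t>0}$ is the only sub-Markovian $C_0$-semigroup on $L^1$ whose generator extends $L$; $L$ is Markov unique.
\item[(ii)] There exists a conservative Markov extension for which $\mu$ is invariant.
\item[(iii)] The extension in (ii) is unique if $\min(\nu,\nu')\le1$. Otherwise there is a continuum of such extensions. If $\min(\nu,\nu')=0$, the extension is $(T_t)_{t>0}$. If $\min(\nu,\nu')=1$, it is given by
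\begin{equation}\label{rankone}
R_1f=G_1f+\frac{(f,\omega')}{(1,\omega)}\,\omega .
\end{equation}
\end{itemize}
\end{theo}
\begin{proof}
(i) By (F3), the first statement implies the second, which implies the third. If $(T_t)_{t>0}$ is not recurrent, then $\omega\ne0$ and $\omega'\ne0$ by (F3), and $L$ is not Markov unique by Theorem \ref{main}.

If $\min(\nu,\nu')=0$, then (ii) and (iii) follow from Theorem \ref{main}, (i) and (F3). From now on let $\nu,\nu'\ge1$, so that $\omega,\omega'\ne0$.

(ii) The constant functions $f_i=w_i=1$ satisfy \eqref{w1} and \eqref{w2}. Hence $U_{i1}1+U_{i2}1=1$ for $i=1,2$. If $\Pi$ is as in Lemma \ref{family} and $\Pi1=1$, then $(I-\Pi U_{22})1=\Pi U_{21}1$, and so
\begin{equation}\label{cons}
R^\Pi1=U_{11}1+U_{12}1=1 .
\end{equation}
Take $\Pi_0f:=(f,1)1$. By Corollary \ref{blocks}, $(U_{22}1,1)=1-(U_{21}1,1)<1$. Thus the rank one perturbation $I-\Pi_0U_{22}$ of the identity is invertible, and $R^{\Pi_0}$ defines the required extension.

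(iii) Let $\nu=1$, and consider an extension as in (ii). By Lemma \ref{apriori}(iii), $R_1f-G_1f\in\N=\R\omega$. Its integral equals $(f,1)-(G_1f,1)=(f,\omega')$, which gives \eqref{rankone}. If $\nu'=1$, we apply this argument to the adjoint semigroup, using Lemma \ref{apriori}(ii), and obtain \eqref{rankone} again.

Let $\nu,\nu'\ge2$. By Corollary \ref{blocks}, $U_{12}$ and $U_{21}$ have rank at least two. So there are bounded functions $h_1,h_2$ with integral zero such that
\[
U_{12}h_1\notin\R\,U_{12}1,\qquad U_{21}h_2\notin\R\,U_{21}1 .
\]
Put $\Pi_\varepsilon f:=(f,1)1+\varepsilon(f,h_2)h_1$. For small $|\varepsilon|$ its kernel $1+\varepsilon h_1(x)h_2(y)$ is non-negative, $\Pi_\varepsilon1=\Pi_\varepsilon^*1=1$, and $I-\Pi_\varepsilon U_{22}$ is invertible. By Lemma \ref{family} and \eqref{cons}, each $R^{\Pi_\varepsilon}$ defines an extension as in (ii). These operators depend smoothly on $\varepsilon$, and
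\begin{align*}
\frac{d}{d\varepsilon}\Big|_{\varepsilon=0}R^{\Pi_\varepsilon}f&=\big((I-U_{22}\Pi_0)^{-1}U_{21}f,h_2\big)\,U_{12}(I-\Pi_0U_{22})^{-1}h_1\\
&=\big(f,U_{21}(h_2+c_2)\big)\,U_{12}(h_1+c_1)
\end{align*}
with constants $c_1,c_2$, because $\Pi_0=\Pi_0^*$ maps into the constants. By the choice of $h_1,h_2$, this derivative is not the zero operator. Hence $\varepsilon\mapsto R^{\Pi_\varepsilon}$ is injective near $0$.
\end{proof}

\begin{cor}\label{extreme}
Assume that $\mu$ is the only infinitesimally invariant probability measure for $L$, or more generally an extreme point of the set of these measures. Then $\mu$ is invariant for exactly one Markov extension.
\end{cor}
\begin{proof}
We show that $\nu'\le1$. Let $0\le f\le1$ and $v:=U_{21}f\in\N'$. Since $U$ preserves positivity and $U_{21}1+U_{22}1=1$, we have $0\le v\le1$. By the Lax--Milgram theorem and Poincar\'e's inequality there is $h_n\in v+H^1_0(B_n)$ with $L'h_n=0$ in $B_n$. Testing with $(h_n-1)^+$ and $h_n^-$ gives $0\le h_n\le1$. Extend $h_n$ by zero. Since $(1-L')(h_n-v)=h_n$ in $B_n$, we have $h_n-v=G'^{,n}_1h_n$ there.

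Let $h$ be a weak cluster point of $(h_n)$ in $L^2$. Then $0\le h\le1$ and $(h,L\varphi)=0$ for all $\varphi\in\C$. The adjoints $G^n_1$ of $G'^{,n}_1$ converge strongly to $G_1$, so $v=h-G'_1h$. Extremality, applied to $\mu=h\mu+(1-h)\mu$, forces $h$ to be constant. Thus $v\in\R\omega'$. By linearity and density the range of $U_{21}$ lies in $\R\omega'$, and Corollary \ref{blocks} gives $\nu'\le1$.
\end{proof}

\section{Examples, counterexamples and applications}\label{examples}
\subsection{Examples and counterexamples for Markov uniqueness}
In the examples we prescribe $A$, $\rho$ and a divergence free current $\rho\B$, and define $\mathbf G$ by \eqref{defB}. We write $x=(x_1,x')$, and $\mathbf e_i$ for the standard unit vectors. Fix $\eta\in C^\infty(\R)$ with $\eta=0$ on $(-\infty,0]$ and $\eta=1$ on $[1,\infty)$. Suppose that $\rho\B=\gamma(x')\mathbf e_1$ with a continuous $\gamma>0$. For $\chi\in C_0^\infty(\R^{d-1})$, the functions $w_\pm(x):=\eta(\pm x_1)\chi(x')$ then satisfy
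\begin{equation}\label{wpm}
\langle\B,\nabla w_\pm\rangle\in L^2,\qquad b(w_\pm,w_\pm)=\pm\frac12\int_{\R^{d-1}}\gamma\chi^2\,dx' .
\end{equation}

\begin{exam}\rm
Let $r\in C^\infty(\R)$ be strictly positive. Assume that
\[
c^{-1}id\le A\le c\,id,\qquad c^{-1}r(x_1)\le\rho(x)\le c\,r(x_1),\qquad\rho\B=\tau\mathbf e_1
\]
for some $c,\tau>0$. Here $\mu$ is infinite. We claim that
\[
L\text{ is Markov unique}\quad\Longleftrightarrow\quad\int_\R r(t)\,dt=\infty .
\]
By Theorem \ref{stab} we may take $A=id$, $\rho(x)=r(x_1)$ and $\tau=1$. By Theorem \ref{main} and reflection in $x_1$, it suffices to show that $\nu\ge1$ if and only if $\int_0^\infty r\,dt<\infty$. If this integral is finite, then $w_+\in\W$, and $\nu=\infty$ by \eqref{wpm} and Proposition \ref{flux}.

Conversely, let $0\ne u\in\N$. Mollification in $x'$ preserves $\N$, so we may assume that all $x'$-derivatives of $u$ lie in $\W$. The equation reads
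\[
\tfrac12\partial_1(r\partial_1u)+\partial_1u=r\big(u-\tfrac12\Delta_{x'}u\big),
\]
and it shows that $t\mapsto u(t,\cdot)\in L^2(\R^{d-1})$ is of class $C^2$. Let $F(t):=\int u(t,x')^2dx'$ and $M:=\frac14rF'+\frac12F$. Then
\[
M'(t)=r(t)\int\big(u^2+\tfrac12\|\nabla u\|^2\big)(t,x')\,dx'\ge0 .
\]
As $u\in\W$, both $rF$ and $rF'$ are integrable on $\R$. Since $M\ge\frac14rF'$, it follows that $M(-\infty)\ge0$. Hence $M\ge m>0$ on some half-line $[t_0,\infty)$. There $F>0$, and $F'>0$ wherever $F<2m$. So $F\ge\min(F(t_0),2m)$ on $[t_0,\infty)$, and integrability of $rF$ gives $\int_0^\infty r\,dt<\infty$.

For $r(t)=e^t$ this class contains \cite[Example 4.5]{LT}, which is thus Markov unique without being $L^1$-unique.
\end{exam}

\begin{exam}\label{many}\rm
Let $A=id$, let $\rho$ be any smooth, strictly positive probability density, and let $\rho\B=\gamma(x')\mathbf e_1$ with a smooth $\gamma>0$. All functions $w_\pm$ belong to $\W$, so $\nu=\nu'=\infty$. By Theorem \ref{finite}, $\mu$ is not invariant for $(T_t)_{t>0}$, but it is invariant for a continuum of conservative Markov extensions. Up to normalization, this covers \cite[Example 4.4]{LT}, where
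\[
L=\tfrac12\Delta+\langle-x+e^{x_1^2}\mathbf e_1,\nabla\rangle,\qquad\rho(x)=e^{-\|x\|^2}.
\]
Since $A=id$, cutting off and mollifying shows that $\C$ is dense in $\W$. So the symmetric part $\frac12(L+L')$ is Markov unique, whereas $L$ is not.
\end{exam}

\begin{exam}\rm
A divergence free drift can also restore Markov uniqueness. Let $d=2$, $A=\mathrm{diag}(e^{-2x_1},1)$, $\rho=e^{x_1}$ and $\B=e^{-2x_1}\mathbf e_2$. In the coordinates $y=e^{x_1}$, $z=x_2$ on the half-plane $D=\{y>0\}$,
\[
L=\tfrac12(\partial_y^2+\partial_z^2)+y^{-2}\partial_z,\qquad\mu=dy\,dz,\qquad\W=H^1(D).
\]
The symmetric part is not Markov unique, since $H^1_0(D)\ne H^1(D)$. Neither $L$ nor $L'$ is $L^1$-unique, since $e^{-\sqrt2y}$ is a bounded solution of $Lu=u$ and of $L'u=u$ (see \cite[Remark 3.4]{LT}). Nevertheless $L$ is Markov unique.

Indeed, let $u\in\N$. After mollification in $z$ we may assume that $\partial_zu\in H^1(D)$. Test the equation with $\varphi=\psi(y/\varepsilon)\chi(z)$, where $\chi\in C_0^\infty(\R)$, $\psi\in C_0^\infty((1,2))$ and $\int s^{-2}\psi(s)ds=1$. As $\varepsilon\to0$,
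\[
\E_1(u,\varphi)=O(\varepsilon^{-1/2}),\qquad b(u,\varphi)=-\varepsilon^{-1}\Big(\int u(0,z)\chi'(z)\,dz+o(1)\Big).
\]
So the trace $u(0,\cdot)\in L^2(\R)$ is constant, hence zero, and $u,\partial_zu\in H^1_0(D)$. By Hardy's inequality, $b(u,\varphi)=\int(\partial_zu/y)(\varphi/y)\,dy\,dz$ is continuous in $\varphi\in H^1_0(D)$. We may therefore test with $u$, and get $\E_1(u,u)=\int y^{-2}u\,\partial_zu\,dy\,dz=0$. Thus $\nu=0$.
\end{exam}

\begin{exam}\rm
The intermediate case of Theorem \ref{finite}(iii) occurs. Let $d\ge3$, let $\rho$ be a smooth, strictly positive probability density, and let $A=\rho^{-1}id$, $\B=0$. Then $L=\frac1{2\rho}\Delta$. Positive harmonic functions are constant, so $\mu$ is the only infinitesimally invariant probability measure. By Sobolev's inequality, $1$ is not in the closure of $\C$ in $\W$. Remark \ref{symm}(i) and the proof of Corollary \ref{extreme} give $\nu=\nu'=1$. So $L$ has a continuum of Markov extensions, and exactly one of them leaves $\mu$ invariant.
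\end{exam}

\subsection{Applications}
Whether transition probabilities are determined by their differential equations is a question that goes back to Kolmogorov (see \cite{BRS}). In \cite{BKS}, a forward equation with unit diffusion matrix and smooth drift is constructed which has infinitely many probability solutions for every initial distribution. We now give an exact answer when the Chapman--Kolmogorov equation and a stationary density are imposed.

Let $A$ and $\mathbf G$ be smooth, and let $L^*$ be the formal adjoint of $L$ with respect to $dx$. Let $\rho$ be a probability density with $L^*\rho=0$. It is smooth by elliptic regularity. We call a smooth function $q\ge0$ on $(0,\infty)\times\R^d\times\R^d$ a {\it transition density for $(L,\rho)$}, if for all $s,t>0$ and $x,y\in\R^d$
\[
\partial_tq=L_xq=L_y^*q,\qquad q(t,x,z)\,dz\to\delta_x\ \text{ weakly as }t\to0,
\]
\begin{equation}\label{CK}
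\begin{gathered}
\int q(t,x,z)\,dz=1,\qquad\int\rho(z)q(t,z,y)\,dz=\rho(y),\\
\int q(t,x,z)q(s,z,y)\,dz=q(t+s,x,y).
\end{gathered}
\end{equation}

\begin{prop}
A transition density for $(L,\rho)$ always exists. It is unique if and only if $\min(\nu,\nu')\le1$. In particular, it is unique if $\rho$ is the only probability solution of $L^*\rho=0$, and in Example \ref{many} there is a continuum of transition densities.
\end{prop}
\begin{proof}
By Theorem \ref{finite} and Corollary \ref{extreme}, it suffices to show that $S_tf(x)=\int q(t,x,y)f(y)dy$ defines a bijection between transition densities and Markov extensions leaving $\mu=\rho\,dx$ invariant.

Given $q$, \eqref{CK} shows that $(S_t)_{t>0}$ is a sub-Markovian semigroup on $L^1$ which preserves $\mu$. The forward equation and the initial condition give $S_t\varphi-\varphi=\int_0^tS_sL\varphi\,ds$ for $\varphi\in\C$. So the semigroup is strongly continuous and is a Markov extension. It determines the continuous function $q$.

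Conversely, let $(S_t)_{t>0}$ be a Markov extension leaving $\mu$ invariant, and let $k\ge0$ be its Schwartz kernel with respect to $\mu$, a distribution on $(0,\infty)\times\R^d\times\R^d$. Then $\partial_tk=L'_yk$, and $\partial_tk=L_xk$ by Lemma \ref{apriori}(ii). So $k$ solves the parabolic equation $2\partial_tk=(L_x+L'_y)k$ and is smooth. The function $q(t,x,y):=k(t,x,y)\rho(y)$ satisfies both differential equations. For fixed $s,t$, the identities \eqref{CK} hold for almost all $x,y$. By Fatou's lemma they hold everywhere with ``$\le$''. For $x,y$ in a compact set, the parabolic Harnack inequality gives
\[
k(t,x,z)\le Ck(t+1,0,z),\qquad k(s,z,y)\le Ck(s+1,z,0),
\]
with $C$ independent of $z$. By dominated convergence the integrals in \eqref{CK} are continuous in $x$ and $y$, so \eqref{CK} holds everywhere. Finally, $\|S_t\varphi-\varphi\|_\infty\le t\|L\varphi\|_\infty$ for $\varphi\in\C$, which gives the initial condition at every point.
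\end{proof}

\begin{thebibliography}{99}\small
\bibitem{ABR} S. Albeverio, V. I. Bogachev, M. R\"ockner, {\it Markov uniqueness and Fokker-Planck-Kolmogorov equations}, arXiv:2109.08883.
\bibitem{BKS} V. I. Bogachev, T. I. Krasovitskii, S. V. Shaposhnikov, {\it On nonuniqueness of probability solutions to the Cauchy problem for the Fokker--Planck--Kolmogorov equation}, Dokl. RAN. Math. Inf. Proc. Upr. 498 (2021), 16--20.
\bibitem{BKR} V. I. Bogachev, N. V. Krylov, M. R\"ockner, {\it On regularity of transition probabilities and invariant measures of singular diffusions under minimal conditions}, Comm. Partial Differential Equations 26 (2001), 2037--2080.
\bibitem{BKRS} V. I. Bogachev, N. V. Krylov, M. R\"ockner, S. V. Shaposhnikov, {\it Fokker--Planck--Kolmogorov equations}, Amer. Math. Soc., 2015.
\bibitem{BRS} V. I. Bogachev, M. R\"ockner, S. V. Shaposhnikov, {\it Kolmogorov problems on equations for stationary and transition probabilities of diffusion processes}, Theory Probab. Appl. 68 (2023), 342--369.
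\bibitem{CFY} Z.-Q. Chen, M. Fukushima, J. Ying, {\it Extending Markov processes in weak duality by Poisson point processes of excursions}, in: Stochastic Analysis and Applications, Abel Symp. 2, Springer, 2007, 153--196.
\bibitem{Eb} A. Eberle, {\it Uniqueness and non-uniqueness of semigroups generated by singular diffusion operators}, Lecture Notes in Math. 1718, Springer, 1999.
\bibitem{FP} A. Fannjiang, G. Papanicolaou, {\it Convection enhanced diffusion for periodic flows}, SIAM J. Appl. Math. 54 (1994), 333--408.
\bibitem{FOT} M. Fukushima, Y. Oshima, M. Takeda, {\it Dirichlet forms and symmetric Markov processes}, 2nd ed., de Gruyter, 2011.
\bibitem{GP} L. Gr\"afner, N. Perkowski, {\it Weak well-posedness of energy solutions to singular SDEs with supercritical distributional drift}, arXiv:2407.09046.
\bibitem{Lee} H. Lee, {\it Conservativeness and uniqueness of invariant measures related to non-symmetric divergence type operators}, arXiv:2107.06033.
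\bibitem{LST} H. Lee, W. Stannat, G. Trutnau, {\it Analytic theory of It\^o-stochastic differential equations with non-smooth coefficients}, arXiv:2012.14410.
\bibitem{LT} H. Lee, G. Trutnau, {\it Existence and uniqueness of (infinitesimally) invariant measures for second order partial differential operators on Euclidean space}, arXiv:2105.09815.
\bibitem{Ly} T. Lyons, {\it Instability of the conservative property under quasi-isometries}, J. Differential Geom. 34 (1991), 483--489.
\bibitem{MR} Z.-M. Ma, M. R\"ockner, {\it Introduction to the theory of (non-symmetric) Dirichlet forms}, Springer, 1992.
\bibitem{Pa} E. Yu. Panov, {\it On linear evolutionary equations with skew symmetric spatial operators}, arXiv:2507.09314.
\bibitem{Ph} R. S. Phillips, {\it Dissipative operators and hyperbolic systems of partial differential equations}, Trans. Amer. Math. Soc. 90 (1959), 193--254.
\bibitem{Re} G. E. H. Reuter, {\it Denumerable Markov processes and the associated contraction semigroups on $l$}, Acta Math. 97 (1957), 1--46.
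\bibitem{RS} D. W. Robinson, A. Sikora, {\it Markov uniqueness of degenerate elliptic operators}, arXiv:0912.4536.
\bibitem{St} W. Stannat, {\it (Nonsymmetric) Dirichlet operators on $L^1$: existence, uniqueness and associated Markov processes}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 28 (1999), 99--140.
\bibitem{Su} M. Surnachev, {\it On the uniqueness of a solution to a stationary convection-diffusion equation with a generalized divergence-free drift}, arXiv:1706.00389.
\bibitem{Ta} M. Takeda, {\it The maximum Markovian self-adjoint extensions of generalized Schr\"odinger operators}, J. Math. Soc. Japan 44 (1992), 113--130.
\bibitem{Zh} V. V. Zhikov, {\it Remarks on the uniqueness of a solution of the Dirichlet problem for second-order elliptic equations with lower-order terms}, Funct. Anal. Appl. 38 (2004), 173--183.
\end{thebibliography}

\end{document}
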